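\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\SS{{\mathbb S}}
\def\cc{{\mathfrak c}}
\def\eps{{\varepsilon}}

\begin{document}

\title[An elementary proof of the Gaussian bounds for the PSWF heat kernel]
{An elementary proof of the Gaussian bounds\\
for the heat kernel associated to\\
prolate spheroidal wave functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short self-contained proof is given of the two-sided Gaussian estimate of Bonami, Kerkyacharian and Petrushev
for the heat kernel of the prolate spheroidal wave functions (PSWFs) of order zero.
The kernel is placed between the averages over a circle of two explicit Gaussians on the two-dimensional sphere,
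one built on the arc and the other on the chord.
A single monotonicity argument yields positivity and both bounds, for all times and with absolute constants.
No earlier heat kernel estimate is used, and the Legendre case is proved along with the others.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

For a parameter $\cc\ge 0$ consider the operator
\begin{equation}\label{def-Lc}
L_\cc f(x):=-\frac{d}{dx}\Big[(1-x^2)\frac{df}{dx}(x)\Big]+\cc^2x^2f(x),
\quad x\in[-1,1].
\end{equation}
Its bounded eigenfunctions $\psi_0,\psi_1,\dots$ are the prolate spheroidal wave functions (PSWFs) of order zero
when $\cc>0$, and the Legendre polynomials when $\cc=0$.
We take from the classical theory (see \cite{SP, ORX}) only the following facts.
The functions $\psi_n$ belong to $C^\infty[-1,1]$,
they can be chosen to form a real orthonormal basis of $L^2[-1,1]$, and
\begin{equation}\label{eigen}
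L_\cc\psi_n=\chi_n\psi_n,
\qquad \chi_n\ge n(n+1), \quad n=0,1,\dots.
\end{equation}

\subsection{The heat kernel and its Gaussian bounds}

The object of this article is the kernel of $\exp(-tL_\cc)$,
\begin{equation}\label{def-pt}
p_t(x,y):=\sum_{n=0}^\infty e^{-t\chi_n}\psi_n(x)\psi_n(y),
\quad x,y\in[-1,1],\; t>0.
\end{equation}
Put $\rho(x,y):=|\arccos x-\arccos y|$, and let $V(x,s)$ be the Lebesgue measure of
$\{y\in[-1,1]:\rho(x,y)<s\}$.
Bonami, Kerkyacharian and Petrushev proved in \cite[Theorem~3.2]{BKP} that
for all $x,y\in[-1,1]$ and $t>0$
\begin{equation}\label{Gauss-0}
\frac{c_1e^{-t\cc^2}\exp\big(-\frac{\rho(x,y)^2}{c_2t}\big)}{\big[V(x,\sqrt t)V(y,\sqrt t)\big]^{1/2}}
\le p_t(x,y)\le
\frac{c_3\exp\big(-\frac{\rho(x,y)^2}{c_4t}\big)}{\big[V(x,\sqrt t)V(y,\sqrt t)\big]^{1/2}},
\end{equation}
with constants $c_1,\dots,c_4>0$ independent of $\cc$.
Our aim is to derive \eqref{Gauss-0} by calculus and Green's formula alone (Theorem~\ref{thm:main}).
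The H\"older estimate and the function spaces studied in \cite{BKP} are not considered here.

\subsection{Earlier proofs}

The proof in \cite{BKP} has two stages.
A perturbation theorem for Dirichlet forms reduces \eqref{Gauss-0} to the case $\cc=0$,
and that case is then quoted from \cite{CKP}.
Most of the difficulty lies in the second stage, for which three approaches are available.
Coulhon, Kerkyacharian and Petrushev \cite{CKP} verify the doubling property and a Poincar\'e inequality
and apply the general theory of heat kernels on Dirichlet spaces; see also \cite{KPX}.
Nowak and Sj\"ogren \cite{NS} transfer to the interval the Gaussian bounds on spheres,
which come from the Li--Yau theory \cite{LY, Davies}.
Finally, Nowak, Sj\"ogren and Szarek \cite{NSS1, NSS2} combine estimates for derivatives of theta functions
with the Dijksma--Koornwinder product formula; a unified account is given in \cite{NPS}.
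All these works cover Jacobi kernels, and the last approach gives the sharp constant $4$ in both exponents,
which \eqref{Gauss-0} does not require.
None of these results is needed below.

\subsection{Two explicit kernels on the sphere}

As in \cite{NS}, we regard functions on $[-1,1]$ as zonal functions on the unit sphere $\SS^2\subset\RR^3$.
We do not, however, work with the heat kernel of $\SS^2$.
In its place we use two elementary functions, of size $t^{-1}e^{-D^2/4t}$ for small $t$,
where $D$ is the arc or the chord joining two points.
The first is a subsolution and the second a supersolution of the heat equation, for all $t>0$.
Integrating a solution against them gives a lower and an upper bound for it,
and the potential $\cc^2x^2$ enters this computation as one extra term (Section~\ref{sec:sphere}).
What is left is to estimate a Gaussian integral in one variable (Section~\ref{sec:PSWF}).

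\subsection*{Notation}

The letter $c$ stands for a positive absolute constant, not necessarily the same each time,
and $A\sim B$ means that $A/B$ lies between two such constants.
We write $a\wedge b$ for $\min\{a,b\}$ and $\langle\cdot,\cdot\rangle$ for the inner product of $L^2[-1,1]$.
The Laplace--Beltrami operator and the area measure of $\SS^2$ are $\Delta$ and $\sigma$.

\section{Perturbation of the spherical Laplacian and two explicit kernels}\label{sec:sphere}

Fix $\xi\in\SS^2$ and let $r=r(\eta):=\arccos(\xi\cdot\eta)\in[0,\pi]$ for $\eta\in\SS^2$.
A function $g$ of $r$ will also be viewed as a function of $\eta$.
Then $\Delta g=g''+g'\cot r$ and $\int_{\SS^2}g\,d\sigma=2\pi\int_0^\pi g(r)\sin r\,dr$.

\subsection{The kernels $G_t^-$ and $G_t^+$}

Let
\begin{equation*}
h_-(r):=\frac{r^2}{4},\quad \lambda_-:=\frac23,
\qquad\quad
h_+(r):=\sin^2\frac r2=\frac{|\xi-\eta|^2}{4},\quad \lambda_+:=2,
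\end{equation*}
and for $t>0$ define
\begin{equation}\label{def-G}
G_t^\pm(r):=\frac{\kappa_\pm(t)+\lambda_\pm}{4\pi}\,e^{-\kappa_\pm(t)h_\pm(r)},
\qquad
\kappa_\pm(t):=\frac{\lambda_\pm}{e^{\lambda_\pm t}-1}.
\end{equation}
The signs are omitted in statements that hold for both.

\begin{lem}\label{lem:G}
$(a)$ For $t>0$ and $0<r<\pi$,
\begin{equation*}
(\partial_t-\Delta)G_t^-\le 0\le(\partial_t-\Delta)G_t^+.
\end{equation*}

$(b)$ For $t>0$ and $0\le r\le\pi$ we have $G_t(r)\sim (t\wedge 1)^{-1}e^{-h(r)/t}$.

$(c)$ The measures $G_t\,d\sigma$ converge weakly to the unit mass at $\xi$ as $t\to 0$.
\end{lem}

\begin{proof}
(a) Since $\kappa'=-\kappa(\kappa+\lambda)$, we have
$\partial_tG_t/G_t=-\kappa+\kappa(\kappa+\lambda)h$.
Also $\Delta G_t/G_t=\kappa^2(h')^2-\kappa\Delta h$. Hence
\begin{equation}\label{key}
\frac{(\partial_t-\Delta)G_t}{G_t}=\kappa^2\big[h-(h')^2\big]+\kappa\big[\Delta h-1+\lambda h\big].
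\end{equation}
For $h=h_+$ we have $(h')^2=h-h^2$ and $\Delta h=\cos r=1-2h$.
So the second bracket vanishes and \eqref{key} equals $\kappa^2h^2\ge0$.
For $h=h_-$ the first bracket vanishes and \eqref{key} equals $\frac\kappa2\big(r\cot r-1+\frac{r^2}3\big)$.
This is nonpositive, because
\begin{equation*}
1-r\cot r=\sum_{k=1}^\infty\frac{2r^2}{k^2\pi^2-r^2}\ge\sum_{k=1}^\infty\frac{2r^2}{k^2\pi^2}=\frac{r^2}{3}.
\end{equation*}

(b) The inequalities $1-e^{-\lambda t}\le\lambda t\le e^{\lambda t}-1$ give $1/t-\lambda\le\kappa\le 1/t$.
As $\kappa>0$ and $0\le\lambda h\le 2$, it follows that
$\kappa+\lambda\sim(t\wedge1)^{-1}$ and $e^{-\kappa h}\sim e^{-h/t}$.

(c) We have $h(r)\ge r^2/\pi^2$ on $[0,\pi]$ and $h(r)/r^2\to1/4$ as $r\to0$, while $\kappa\to\infty$ as $t\to0$.
Thus $G_t\to0$ uniformly outside each neighborhood of $\xi$.
The substitution $r=v/\sqrt\kappa$ and dominated convergence give
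\begin{equation*}
\int_{\SS^2}G_t\,d\sigma=\frac{\kappa+\lambda}{2}\int_0^\pi e^{-\kappa h(r)}\sin r\,dr
\longrightarrow\frac12\int_0^\infty e^{-v^2/4}\,v\,dv=1.
\qedhere
\end{equation*}
\end{proof}

\subsection{Comparison of solutions with the kernels}

\begin{thm}\label{thm:compare}
Let $W$ be a continuous function on $\SS^2$ with $0\le W\le M$.
Suppose that $U\in C^\infty([0,\infty)\times\SS^2)$ satisfies
$\partial_tU=\Delta U-WU$ and that $U_0:=U(0,\cdot)>0$.
Then for all $t>0$ and $\xi\in\SS^2$
\begin{equation}\label{compare}
e^{-tM}\int_{\SS^2}G_t^-U_0\,d\sigma\le U(t,\xi)\le\int_{\SS^2}G_t^+U_0\,d\sigma.
\end{equation}
\end{thm}

\begin{proof}
Assume first that $U\ge0$ on $[0,t]\times\SS^2$, and set
\begin{equation*}
\Phi_\pm(s):=\int_{\SS^2}G_s^\pm\,U(t-s,\cdot)\,d\sigma,\quad 0<s\le t.
\end{equation*}
On $\SS^2\setminus\{-\xi\}$ the function $G_s$ is smooth, its gradient is bounded,
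and $\Delta G_s=O(1/\sin r)$ is integrable.
Green's formula on the cap $\{r\le\pi-\eps\}$ therefore has boundary terms of size $O(\eps)$.
Letting $\eps\to0$ we get $\int G_s\,\Delta U\,d\sigma=\int U\,\Delta G_s\,d\sigma$, and hence
\begin{equation*}
\Phi'(s)=\int_{\SS^2}\big(\partial_sG_s-\Delta G_s+WG_s\big)\,U(t-s,\cdot)\,d\sigma.
\end{equation*}
By Lemma~\ref{lem:G}\,(a), $\Phi_+'\ge0$ and $\Phi_-'\le M\Phi_-$.
By Lemma~\ref{lem:G}\,(c) and the uniform continuity of $U$ on $[0,t]\times\SS^2$, $\Phi_\pm(0+)=U(t,\xi)$.
Thus $e^{-tM}\Phi_-(t)\le U(t,\xi)\le\Phi_+(t)$, which is \eqref{compare}.

It remains to see that $U>0$ everywhere.
Otherwise, by compactness, there is a first time $t_0>0$ at which $U$ has a zero.
Then $U\ge0$ on $[0,t_0]\times\SS^2$, so the lower bound in \eqref{compare} holds at time $t_0$ for every $\xi$.
This forces $U(t_0,\cdot)>0$, a contradiction.
\end{proof}

The ideas of this section have well-known sources.
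That the Euclidean Gaussian of the geodesic distance is a subsolution under nonnegative Ricci curvature,
and so bounds the heat kernel from below, goes back to Cheeger and Yau \cite{CY}.
Integration against the Gaussian of the ambient distance is the device behind Huisken's monotonicity formula \cite{Hu};
on the sphere this Gaussian is a multiple of the von Mises--Fisher density.
The function $\kappa(t)$ is taken from Mehler's formula for the Ornstein--Uhlenbeck semigroup.
With our values of $\lambda_\pm$ it makes a separate argument for large $t$ unnecessary.
Parabolic comparison has been applied to Jacobi kernels in \cite[Theorem~3.5]{NS} and,
with explicit barriers in the non-compact case, in \cite{Pl}.

\section{Gaussian bounds for the PSWF heat kernel}\label{sec:PSWF}

Throughout this section $x=\cos\theta$ and $y=\cos\phi$ with $\theta,\phi\in[0,\pi]$, $t>0$, and
\begin{equation*}
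\rho:=\rho(x,y)=|\theta-\phi|,
\qquad a:=\sin\theta\sin\phi,
\qquad \delta:=\sqrt t\wedge1.
\end{equation*}

\subsection{The geometry of the interval}

\begin{lem}\label{lem:volume}
We have
\begin{equation}\label{volume}
\frac1{10}\le\frac{\big[V(x,\sqrt t)V(y,\sqrt t)\big]^{1/2}}{\delta(\delta+\sqrt a)}
\le2\Big(1+\frac\rho\delta\Big)^{1/2}.
\end{equation}
\end{lem}

\begin{proof}
We first check the familiar estimate
\begin{equation}\label{one-ball}
\tfrac1{10}\,\delta(\delta+\sin\theta)\le V(x,\sqrt t)\le2\delta(\delta+\sin\theta).
\end{equation}
Here $V(x,\sqrt t)=\int_J\sin s\,ds$ with $J:=\{s\in[0,\pi]:|s-\theta|<\sqrt t\}$.
If $t\le1$, then $|J|\le2\delta$ and $\sin s\le\delta+\sin\theta$ on $J$.
If $t>1$, then $\delta=1$ and $V(x,\sqrt t)\le2$.
This gives the upper bound.
For the lower bound we may assume by symmetry that $\theta\le\pi/2$.
Then $J$ contains $[\theta,\theta+\delta)$, and $\sin s\ge s/5$ on $[0,\frac\pi2+1]$,
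so $V(x,\sqrt t)\ge\delta(\delta+2\theta)/10$.

Now \eqref{volume} follows from \eqref{one-ball} and the identity
\begin{equation*}
(\delta+\sin\theta)(\delta+\sin\phi)=(\delta+\sqrt a)^2+\delta\big(\sqrt{\sin\theta}-\sqrt{\sin\phi}\,\big)^2,
\end{equation*}
whose last term is at most $\delta|\sin\theta-\sin\phi|\le\delta\rho\le(\rho/\delta)(\delta+\sqrt a)^2$.
\end{proof}

\subsection{Convergence of expansions in the PSWFs}

\begin{lem}\label{lem:series}
For each $t>0$ the series \eqref{def-pt} converges uniformly on $[-1,1]^2$.
For each polynomial $f$ the sums $f_N:=\sum_{n\le N}\langle f,\psi_n\rangle\psi_n$ converge to $f$ uniformly on $[-1,1]$.
\end{lem}

\begin{proof}
Integrate the equation in \eqref{eigen} between $x$ and the nearer endpoint and apply the Cauchy--Schwarz inequality.
This gives $(1-x^2)|\psi_n'(x)|\le(\chi_n+\cc^2)(1-|x|)^{1/2}$,
so that $\int_{-1}^1|\psi_n'|\le4(\chi_n+\cc^2)$.
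Since $|\psi_n|\le1$ at some point,
\begin{equation*}
\|\psi_n\|_\infty\le1+4(\chi_n+\cc^2).
\end{equation*}
Also, two applications of the symmetry of $L_\cc$ give
$|\langle f,\psi_n\rangle|\le\chi_n^{-2}\|L_\cc^2f\|_2$ for $n\ge1$.
As $\chi_n\ge n(n+1)$, both series converge uniformly.
The limit of $f_N$ is $f$ because $\{\psi_n\}$ is a basis.
\end{proof}

\subsection{Averages over a circle}

For $-\pi\le\omega\le\pi$ let $r(\omega)$ be the spherical distance between the points
\begin{equation}\label{points}
\xi=(\sin\theta,0,\cos\theta),
\qquad
\eta=(\sin\phi\cos\omega,\sin\phi\sin\omega,\cos\phi).
\end{equation}
Then $\cos r(\omega)=xy+a\cos\omega=\cos\rho-a(1-\cos\omega)$, that is,
\begin{equation}\label{haversine}
\sin^2\frac{r(\omega)}2=\sin^2\frac\rho2+a\sin^2\frac\omega2.
\end{equation}
Define the continuous kernels
\begin{equation*}
H_t^\pm(x,y):=\int_{-\pi}^\pi G_t^\pm(r(\omega))\,d\omega.
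\end{equation*}

\begin{prop}\label{prop:average}
For all $x,y\in[-1,1]$ and $t>0$,
\begin{equation}\label{average}
e^{-t\cc^2}H_t^-(x,y)\le p_t(x,y)\le H_t^+(x,y).
\end{equation}
\end{prop}

\begin{proof}
Let $f$ be a polynomial which is positive on $[-1,1]$.
By Lemma~\ref{lem:series}, $f_N>0$ for large $N$. For such $N$ put
\begin{equation*}
u(t,x):=\sum_{n\le N}e^{-t\chi_n}\langle f,\psi_n\rangle\psi_n(x),
\qquad U(t,\eta):=u(t,\eta_3).
\end{equation*}
Thus $u(t,x)=\int_{-1}^1p_t(x,y)f_N(y)\,dy$ for $t>0$.
The function $U$ is smooth on $[0,\infty)\times\SS^2$.
Since $\Delta[v(\eta_3)]=-(L_0v)(\eta_3)$ for smooth $v$, it satisfies
$\partial_tU=\Delta U-\cc^2\eta_3^2U$.
We apply Theorem~\ref{thm:compare} with $M=\cc^2$.
In the coordinates \eqref{points} we have $d\sigma(\eta)=dy\,d\omega$, so \eqref{compare} becomes
\begin{equation*}
e^{-t\cc^2}\int_{-1}^1H_t^-(x,y)f_N(y)\,dy
\le\int_{-1}^1p_t(x,y)f_N(y)\,dy
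\le\int_{-1}^1H_t^+(x,y)f_N(y)\,dy.
\end{equation*}
Letting $N\to\infty$ we may replace $f_N$ by $f$,
and then, by the Weierstrass theorem, by any continuous $f\ge0$.
The three kernels are continuous in $y$, so \eqref{average} follows.
\end{proof}

\subsection{The Gaussian bounds}

\begin{thm}\label{thm:main}
There are absolute constants $c_1,c_3>0$ such that for all $\cc\ge0$, $x,y\in[-1,1]$, and $t>0$
\begin{equation}\label{Gauss}
\frac{c_1e^{-t\cc^2}\exp\big(-\frac{\rho(x,y)^2}{t}\big)}{\big[V(x,\sqrt t)V(y,\sqrt t)\big]^{1/2}}
\le p_t(x,y)\le
\frac{c_3\exp\big(-\frac{\rho(x,y)^2}{10t}\big)}{\big[V(x,\sqrt t)V(y,\sqrt t)\big]^{1/2}}.
\end{equation}
\end{thm}

\begin{rem}
$(a)$ This is \eqref{Gauss-0} with $c_2=1$ and $c_4=10$.
The same four constants serve for every $\cc$, including the Legendre case $\cc=0$.

$(b)$ The upper bound in \eqref{average} can be written in closed form with the modified Bessel function $I_0$:
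\begin{equation*}
p_t(x,y)\le(1+k)\,e^{-k(1-xy)}I_0\Big(k\sqrt{(1-x^2)(1-y^2)}\Big),
\qquad k:=\frac1{e^{2t}-1}.
\end{equation*}
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $|s|\le\pi$ we have $s^2/\pi^2\le\sin^2(s/2)\le s^2/4$.
Hence \eqref{haversine} gives, at $r=r(\omega)$,
\begin{equation*}
h_+\ge\frac{\rho^2+a\omega^2}{\pi^2},
\qquad
h_-\le\frac{\pi^2}4h_+\le\rho^2+a\omega^2.
\end{equation*}
For $b=1$ or $b=\pi^2$, a change of scale shows that
\begin{equation*}
\int_{-\pi}^\pi e^{-a\omega^2/(bt)}\,d\omega
\sim\frac{\sqrt t}{\max\{\sqrt t,\sqrt a\}}
=\frac{\delta}{\max\{\delta,\sqrt a\}}
\sim\frac{\delta}{\delta+\sqrt a},
\end{equation*}
where the equality holds because $a\le1$.
Together with Lemma~\ref{lem:G}\,(b), these estimates yield
\begin{equation*}
H_t^-(x,y)\ge\frac{c\,e^{-\rho^2/t}}{\delta(\delta+\sqrt a)},
\qquad
H_t^+(x,y)\le\frac{c\,e^{-\rho^2/(\pi^2t)}}{\delta(\delta+\sqrt a)}.
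\end{equation*}
The lower bound in \eqref{Gauss} is now immediate from Proposition~\ref{prop:average}
and the left inequality in \eqref{volume}.
The upper bound follows from Proposition~\ref{prop:average} and the right inequality in \eqref{volume},
since $\rho/\delta\le\pi+\rho/\sqrt t$ and $\pi^2<10$ imply
\begin{equation*}
\Big(1+\frac\rho\delta\Big)^{1/2}e^{-\rho^2/(\pi^2t)}\le c\,e^{-\rho^2/(10t)}.
\qedhere
\end{equation*}
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKP}
A. Bonami, G. Kerkyacharian, P. Petrushev,
Gaussian bounds for the heat kernel associated to prolate spheroidal wave functions with applications,
arXiv:2108.12917 (2021).

\bibitem{CY}
J. Cheeger, S.-T. Yau,
A lower bound for the heat kernel,
Comm. Pure Appl. Math. 34 (1981), 465--480.

\bibitem{CKP}
T. Coulhon, G. Kerkyacharian, P. Petrushev,
Heat kernel generated frames in the setting of Dirichlet spaces,
J. Fourier Anal. Appl. 18 (2012), 995--1066.

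\bibitem{Davies}
E. B. Davies,
Heat kernels and spectral theory,
Cambridge University Press, 1989.

\bibitem{Hu}
G. Huisken,
Asymptotic behavior for singularities of the mean curvature flow,
J. Differential Geom. 31 (1990), 285--299.

\bibitem{KPX}
G. Kerkyacharian, P. Petrushev, Y. Xu,
Gaussian bounds for the weighted heat kernels on the interval, ball, and simplex,
Constr. Approx. 51 (2020), 73--122.

\bibitem{LY}
P. Li, S.-T. Yau,
On the parabolic kernel of the Schr\"odinger operator,
Acta Math. 156 (1986), 153--201.

\bibitem{NPS}
A. Nowak, P. Plewa, T. Z. Szarek,
A unified proof of sharp bounds for the Jacobi heat kernel with explicit tracking and estimates of multiplicative constants,
arXiv:2512.16306 (2025).

\bibitem{NS}
A. Nowak, P. Sj\"ogren,
Sharp estimates of the Jacobi heat kernel,
Studia Math. 218 (2013), 219--244.

\bibitem{NSS1}
A. Nowak, P. Sj\"ogren, T. Z. Szarek,
Sharp estimates of the spherical heat kernel,
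J. Math. Pures Appl. 129 (2019), 23--33.

\bibitem{NSS2}
A. Nowak, P. Sj\"ogren, T. Z. Szarek,
Genuinely sharp heat kernel estimates on compact rank-one symmetric spaces, for Jacobi expansions, on a ball and on a simplex,
Math. Ann. 381 (2021), 1455--1476.

\bibitem{ORX}
A. Osipov, V. Rokhlin, H. Xiao,
Prolate spheroidal wave functions of order zero,
Applied Mathematical Sciences 187, Springer, New York, 2013.

\bibitem{Pl}
P. Plewa,
Sharp estimates for the Jacobi and trigonometric Dunkl heat kernels,
arXiv:2609.02576 (2026).

\bibitem{SP}
D. Slepian, H. O. Pollak,
Prolate spheroidal wave functions, Fourier analysis and uncertainty I,
Bell System Tech. J. 40 (1961), 43--64.

\end{thebibliography}

\end{document}
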